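\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ee}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\comp}{comp}

\title{Maximum Face Numbers of Ball Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intersection of $n$ unit balls in $\R^3$ has at most $2n-4$ vertices, the same as a convex
polytope with $n$ facets. We show that this is the last dimension in which the two maxima agree.
For every $d\ge4$ and $0\le i\le d-2$, the maximum number of $i$-faces of an intersection of $n$
unit balls in $\R^d$ is $\Theta(n^{\lceil d/2\rceil})$, and for $d=4,5,6$ we determine it exactly.
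For example, the maximum number of vertices is $2\binom{n-2}{2}$ in $\R^4$ and $2\binom{n-2}{3}$
in $\R^5$. We also prove that standard ball polyhedra satisfy McMullen's bound for polytopes,
which answers a question of Bezdek.
\end{abstract}

\section{Introduction}\label{sec:1}

A \emph{ball polyhedron} is an intersection of finitely many congruent closed balls in $\R^d$ that
has non-empty interior. Its boundary consists of pieces of spheres, which play the role of the faces
of a polytope. Let $K=B_1\cap\dots\cap B_n$, and for a non-empty set
$\omega\subseteq[n]=\{1,\dots,n\}$, write $S_\omega$ for the intersection of the spheres
$\partial B_p$ with $p\in\omega$, and $F_\omega=K\cap S_\omega$. If $|\omega|=d-i$ and $S_\omega$
is an $i$-sphere of positive radius, then each connected component of $F_\omega$ with non-empty
interior in $S_\omega$ is an \emph{$i$-face} of $K$. We write $f_i(K)$ for the number of $i$-faces,
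and we use the same definitions if the radii differ. A $0$-sphere is a pair of points, so the
$0$-faces, or \emph{vertices}, are the points of $K$ that lie on $d$ spheres with linearly
independent normals. This paper asks how large $f_i(K)$ can be in terms of $n$ and $d$.

For half-spaces in place of balls, the answer is McMullen's Upper Bound Theorem~\cite{McM70}: the
duals of the cyclic polytopes are extremal, and they have $\Theta(n^{\lfloor d/2\rfloor})$ faces.
Very large congruent balls imitate half-spaces, so this is a lower bound for ball polyhedra. Lifting
the balls to half-spaces in $\R^{d+1}$ gives the upper bound $O(n^{\lceil d/2\rceil})$;
see~\cite{Aur87}. In odd dimensions, the two bounds differ by a factor of $n$. In $\R^3$, the
smaller one is correct, because each sphere carries at most one facet, and Euler's formula then
allows at most $2n-4$ vertices. This argument goes back to the proofs of V\'azsonyi's conjecture by
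Gr\"unbaum, Heppes, and Straszewicz (see~\cite{KMP10} for a full account), and it underlies the
diameter algorithm of Clarkson and Shor~\cite{ClSh89}.

In higher dimensions, the sets $F_\omega$ can have non-trivial topology, and attention has turned to
subclasses. Bezdek, L\'angi, Nasz\'odi and Papez~\cite{BLNP07} call a ball polyhedron without
redundant balls \emph{standard} if every non-empty $F_\omega$ is homeomorphic to a closed ball.
Bezdek~\cite{Bez26} calls it \emph{basic} if the centers affinely span $\R^d$ and all vertices of
their farthest-point Voronoi diagram lie in the interior of $K$. He proves McMullen's bound for
basic ball polyhedra and asks whether it holds for standard ones~\cite[Problem~4.1]{Bez26}. We show
that it does. Without such a restriction, as far as we know, the order of magnitude was open in
every odd dimension $d\ge5$, and the exact maximum in every dimension $d\ge4$. To state our result,
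set
\begin{equation}\label{eq:Phi}
  \Phi=\binom{n-1-\lfloor d/2\rfloor}{\lceil d/2\rceil}
      +\binom{n-1-\lceil d/2\rceil}{\lfloor d/2\rfloor}.
\end{equation}
For $n\ge d+2$, this is the number of facets of the cyclic $(d+1)$-polytope with $n$ vertices.
All asymptotic statements are for fixed $d$.

\begin{main}
Let $d\ge4$ and $n\ge d+1$. A ball polyhedron defined by $n$ balls in $\R^d$ has at most
\[
  (d-3)\,\Phi+2(n-d+1)
\]
vertices, and this bound is attained for $d=4,5,6$ and every such $n$. For every $d\ge4$ and
$0\le i\le d-2$, the maximum number of $i$-faces is $\Theta(n^{\lceil d/2\rceil})$.
\end{main}

The bound also holds for $d=3$, where its first term vanishes and it reads $2n-4$. For $d=4,5,6$,
we obtain the exact maximum of every face number, all attained by one ball polyhedron. The same
proofs give the exact maxima for balls of arbitrary radii in dimensions $2$, $3$, and $4$. In
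$\R^3$, for instance, the maximum number of vertices is $(n-1)(n-2)$.

For the upper bound, we charge the faces to local maxima of the power function on the cells of the
farthest-point diagram. As in the discrete Morse theory of Bauer and Edelsbrunner~\cite{BaEd17},
the behavior at a vertex of the diagram is read off the signs of its barycentric coordinates.
Congruence forces two of them to be non-negative, and this accounts for the factor $d-3$. The size
of the diagram is controlled by the face numbers of polytopes, as in Seidel~\cite{Sei91}.

For the lower bounds, we perturb a Lenz configuration~\cite{Erd60}: two concentric spheres in
orthogonal subspaces, so that all distances from one to the other are equal. The closest earlier
results concern \emph{unions} of congruent balls. Br\"onnimann and Devillers~\cite{BrDe99} get
quadratic complexity in $\R^3$ from many curves that are all cut by the same balls, and Edelsbrunner
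and Pach~\cite{EdPa23} use exact and approximate Lenz configurations to get Betti numbers of order
$n^{\lceil d/2\rceil}$. We put the centers near one sphere of the configuration, and we encode an
arbitrary system of caps on the other sphere in the perturbation. Each corner of the union of the
caps then splits into many vertices of the intersection of the balls.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:2} proves the upper bounds and shows that equality for vertices forces equality
for all faces. Section~\ref{sec:3} constructs intersections with many vertices and settles the
dimensions up to six. Section~\ref{sec:4} uses the same construction to get many faces in all
higher dimensions. Section~\ref{sec:5} treats standard ball polyhedra. Section~\ref{sec:6}
describes what remains open.

\section{Upper Bounds}\label{sec:2}

We treat equal and arbitrary radii together, and we distinguish the two cases by a parameter, $s$.
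Given $0\le i\le d-1$, define
\begin{align*}
  \mu_a&=\tbinom{d+1-a}{i+1}-\tbinom{a}{i+1},\qquad\text{for }0\le a\le d+1,\\
  U_i^{(1)}&=\mu_1\Phi+(\mu_0-\mu_1),\\
  U_i^{(2)}&=\mu_2\Phi+(\mu_0-\mu_2)+(n-d-1)(\mu_1-\mu_2).
\end{align*}
Throughout, $\binom ab=0$ if $a<b$. The sequence $\mu_a$ is non-increasing, and $\mu_a\ge0$ for
$2a\le d+1$. For $i=0$, we have $\mu_a=d+1-2a$, so
\begin{equation}\label{eq:U0}
  U_0^{(1)}=(d-1)\Phi+2,\qquad U_0^{(2)}=(d-3)\Phi+2(n-d+1).
\end{equation}

\begin{theorem}[Upper Bound Theorem for Balls]\label{thm:upper}
Let $K$ be an intersection of $n\ge d+1$ balls in $\R^d$ with non-empty interior. Suppose that
$s=1$ and $d\ge2$, or that $s=2$, $d\ge3$, and the balls are congruent. Then $f_i(K)\le U_i^{(s)}$
for $0\le i\le d-1$.
\end{theorem}

The proof takes three steps: a reduction to general position in Section~\ref{sec:2.1}, a local
analysis of the farthest-point diagram in Section~\ref{sec:2.2}, and the count in
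Section~\ref{sec:2.3}. Section~\ref{sec:2.4} studies the case of equality.

\subsection{General Position}\label{sec:2.1}

Write $c_p$ and $r_p$ for the center and the radius of $B_p$, and let
\[
  \pi_p(x)=\|x-c_p\|^2-r_p^2,\qquad \pi(x)=\max\nolimits_p\pi_p(x).
\]
The function $\pi$ is strictly convex, and $K=\{\pi\le0\}$. An index $p$ is \emph{active} at $x$
if $\pi_p(x)=0$, and $x-c_p$ is then its \emph{normal}. The balls are in \emph{general position} if
\begin{enumerate}
\item[(a)] any $d+1$ centers are affinely independent;
\item[(b)] there is no point at which $d+2$ of the functions $\pi_p$ agree;
\item[(c)] at every point, the normals of the active indices are linearly independent.
\end{enumerate}
For fixed radii, almost all choices of the centers satisfy these conditions. Indeed, (a) and (b)
fail only on zero sets of non-zero polynomials, and (c) follows from Sard's theorem. Under (c),
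every component of $F_\omega$ is a $(d-|\omega|)$-face, and this face determines $\omega$.

\begin{lemma}[Perturbation]\label{lem:perturb}
The centers can be moved into general position, keeping the radii, so that no face number decreases.
\end{lemma}

\begin{proof}
For each $i$-face $G$, we choose a point $x\in G$ and a vector $u$. If $i=0$, then $G=\{x\}$. If
$i\ge1$, we choose $x$ so that every sphere active at $x$ contains the $i$-sphere that carries $G$.
This is possible because the other spheres meet this $i$-sphere in nowhere dense sets. In both cases,
the active normals at $x$ have rank $d-i$. Let $u$ be a positive combination of them that is not in
the span of any subset of smaller rank. Since $K$ is strictly convex, $x$ is the unique maximizer
of $\ip u\cdot$ on $K$.

Take a sequence of configurations in general position that converges to the given one, and use
primes for its members. Since $K$ has an interior point, $o$, the bodies $K'$ converge to $K$, and
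the maximizers $x'$ of $\ip u\cdot$ converge to $x$. Eventually, every index active at $x'$ is
active at $x$. The vector $u$ is a non-negative combination of the active normals at $x'$, and
taking the scalar product with $x'-o$ shows that the coefficients are bounded. By the choice of
$u$, the indices active at $x'$ therefore eventually include a set $\omega$ of $d-i$ indices whose
normals at $x$ are independent. Then $S_\omega$ is an $i$-sphere, and $G$ is a component of
$F_\omega$ by the choice of $x$.

Assign to $G$ the component $G'$ of $F'_\omega$ that contains $x'$. It is an $i$-face of $K'$, and
it determines $\omega$. Eventually, $F'_\omega$ lies in a union of disjoint neighborhoods of the
finitely many components of $F_\omega$. Hence, $G'$ also determines $G$.
\end{proof}

For the rest of Section~\ref{sec:2}, the balls are in general position.

\subsection{Ascending Edges}\label{sec:2.2}

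The \emph{cells} of the farthest-point power diagram are the non-empty sets
\[
  V_\omega=\{x\in\R^d : \pi_p(x)=\pi(x)\text{ for all }p\in\omega\}.
\]
Note that $F_\omega=V_\omega\cap\partial K$. We recall the standard duality~\cite{Aur87}. Let $P$
be the convex hull of the centers, which is a simplicial $d$-polytope. The upper faces of the convex
hull of the points $(c_p,\|c_p\|^2-r_p^2)\in\R^{d+1}$ project to a triangulation $T$ of $P$, and
the cells correspond to the simplices $\omega$ of $T$. The cell $V_\omega$ is a pointed polyhedron
of dimension $d+1-|\omega|$, and it is unbounded iff $\omega$ lies in the boundary of $P$. We call
the $0$-cells \emph{nodes} and the $1$-cells \emph{edges}. Each node belongs to $d+1$ edges, and the
$j$-cells that contain it correspond to the sets of $j$ of these edges, for $j\le d$. By (c), no
node lies on $\partial K$.

It is convenient to make the cells compact. For an interior point $z$ of $P$, the function
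$\pi(x)-\|x-z\|^2$ is convex, is affine on every cell, and has bounded sublevel sets. We intersect
all cells with a sublevel set that contains $K$ and all nodes in its interior. Bounded cells do not
change. An unbounded cell becomes a polytope with one new facet, which we call its \emph{lid}.

An edge \emph{ascends} at its node $v$ if the derivative of $\pi$ at $v$ along the edge is
non-negative, and it \emph{descends} otherwise. In the first case, $\pi$ increases strictly along
the whole edge. Write $\asc(v)$ for the number of edges that ascend at $v$.

\begin{lemma}[Ascending Edges]\label{lem:asc}
Every node $v$ satisfies $\asc(v)\ge s$.
\end{lemma}

\begin{proof}
Let $\{v\}=V_\sigma$, and write $v=\sum_{q\in\sigma}\lambda_qc_q$ with $\sum\lambda_q=1$. Let $\xi$
be the direction in which the edge $V_{\sigma\setminus\{p\}}$ leaves $v$. Then $\ip\xi{c_q}$ has the
same value, $\gamma$, for all $q\in\sigma\setminus\{p\}$, and $\ip\xi{c_p}>\gamma$. The derivative
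of $\pi$ along the edge is
\[
  2\bigl(\ip\xi v-\gamma\bigr)=2\lambda_p\bigl(\ip\xi{c_p}-\gamma\bigr).
\]
So $\asc(v)$ is the number of non-negative $\lambda_p$, which is at least $1$. Suppose the radii are
equal, and only $\lambda_p$ is non-negative. The vectors $v-c_q$ then have the same positive length,
and $\lambda_p(v-c_p)=\sum_{q\ne p}|\lambda_q|(v-c_q)$. The triangle inequality gives
$\lambda_p\le\sum_{q\ne p}|\lambda_q|=\lambda_p-1$, a contradiction.
\end{proof}

Let $V$ be a cell of positive dimension. A \emph{peak} of $V$ is a node in $V\setminus K$ at which
all incident edges of $V$ descend. Write $t(V)$ for the number of peaks, plus $1$ if $V$ has a lid.
Write $\comp(V)$ for the number of components of $V^+=V\cap\{\pi\ge0\}$.

\begin{lemma}[Components and Peaks]\label{lem:peaks}
We have $\comp(V)\le t(V)$. If $V$ meets $K$, then it meets the interior of $K$, and
$V\cap\partial K$ has $\comp(V)$ components.
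\end{lemma}

\begin{proof}
The lid is a convex subset of $V^+$, so at most one component meets it. On any other component, take
a point that maximizes $\pi$. It is a local maximum of $\pi$ on $V$. By strict convexity, it is a
node at which all edges of $V$ descend. It does not lie on $\partial K$, so it is a peak.

Suppose $x\in V\cap\partial K$. By (c), there is a vector $\xi$ with $\ip\xi{x-c_q}=-1$ for all
active $q$. A small step in the direction $\xi$ decreases all these $\pi_q$ by the same amount, so
it leads to a point of $V$ in the interior of $K$. Radial projection from such a point is a
deformation retraction of $V^+$ onto $V\cap\partial K$.
\end{proof}

\subsection{Counting the Faces}\label{sec:2.3}

Let $V$ range over the $(i+1)$-cells. Exactly $f_{d-1-i}(P)$ of them have a lid, and a node
$v\notin K$ is a peak of $\binom{d+1-\asc(v)}{i+1}$ of them. The same node belongs to
$\binom{\asc(v)}{i+1}$ cells whose edges at $v$ all ascend. By convexity, $v$ is the unique minimum
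of $\pi$ on such a cell. The cell thus determines $v$ and misses $K$. Every cell that misses $K$ has
$t(V)\ge\comp(V)=1$. Lemma~\ref{lem:peaks} now gives
\begin{align}
  f_i(K)=\sum_{V\cap K\ne\emptyset}\comp(V)
   &\le\sum_Vt(V)-\sum_{V\cap K=\emptyset}t(V)\label{eq:c1}\\
   &\le f_{d-1-i}(P)+\sum_{v\notin K}\mu_{\asc(v)}\label{eq:c2}\\
   &\le f_{d-1-i}(P)+\mu_sf_d(T),\label{eq:c3}
\end{align}
where the last step uses Lemma~\ref{lem:asc} and $\mu_s\ge0$.

We need four classical facts; see \cite[Chapter~8]{Zie95} for the terminology. Let
$g_0,\dots,g_{\lfloor d/2\rfloor}$ be the $g$-vector of $P$, so $g_0=1$ and
$g_1=f_0(P)-d-1\le n-d-1$.
\begin{itemize}
\item The Dehn--Sommerville relations give $f_{d-1-i}(P)=\sum_jg_j\mu_j$; see
  \cite[Section~8.6]{Zie95}.
\item All $g_j$ are non-negative~\cite{Sta80}.
\item A triangulated $d$-ball $T'$ with boundary $\partial P$ satisfies
  $h_j(T')-h_{d+1-j}(T')=g_j$ for $0\le j\le\lfloor d/2\rfloor$; see~\cite{McWa71}.
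\item A $(d+1)$-polytope with at most $n$ vertices has at most $\Phi$ facets~\cite{McM70}.
\end{itemize}
Let $T'$ be the triangulation of $P$ given by the lower faces of the lifted convex hull. It is
shellable, so its $h$-numbers are non-negative, and $f_d(T')=\sum_jh_j(T')\ge\sum_jg_j$. Furthermore,
$f_d(T)+f_d(T')\le\Phi$. This is also true for $n=d+1$, when both sides equal $2$. Continuing
from~\eqref{eq:c3}, we get
\begin{align}
  f_{d-1-i}(P)+\mu_sf_d(T)&\le\mu_s\Phi+\sum\nolimits_jg_j(\mu_j-\mu_s)\label{eq:c4}\\
   &\le U_i^{(s)},\label{eq:c5}
\end{align}
because the terms with $j\ge s$ are non-positive. This proves Theorem~\ref{thm:upper}.

\subsection{The Case of Equality}\label{sec:2.4}

The next lemma lets us certify an extremal example by counting only its vertices.

\begin{lemma}[Vertices Suffice]\label{lem:equality}
In the setting of Theorem~\ref{thm:upper}, let $d\ge2s$ and let the balls be in general position.
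If $f_0(K)=U_0^{(s)}$, then $f_i(K)=U_i^{(s)}$ for all $i$.
\end{lemma}

\begin{proof}
For $i=0$, the $\mu_a$ decrease strictly, and $\mu_s>0$. Equality in \eqref{eq:c3} thus says that
every node lies outside $K$ and has $\asc(v)=s$. Equality in \eqref{eq:c4} and \eqref{eq:c5} says
that $f_d(T)=\Phi-\sum g_j$, that $g_j=0$ for $j>s$, and that $g_1=n-d-1$ if $s=2$. These conditions
make \eqref{eq:c3}--\eqref{eq:c5} equalities for every $i$. Equality in \eqref{eq:c2} for $i=0$
implies:
\begin{equation}\tag{$*$}
  \text{every edge that misses $K$ ascends at one of its nodes.}
\end{equation}

We claim that $\comp(V)=t(V)$ for every cell $V$ of positive dimension. Form a directed graph,
$\Gamma$, on the nodes of $V$, with an extra element $\infty$ that represents the lid, if there is
one. Its arcs are the edges of $V$ that miss $K$, directed by increasing $\pi$, which is possible
by~$(*)$. The graph is acyclic. Its sinks are the peaks and $\infty$, so there are $t(V)$ of them.

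\emph{Each component of $\Gamma$ has one sink.} Two arcs that leave a node $v$ span a $2$-cell that
misses $K$. After contracting its lid, if any, the boundary of this $2$-cell is an undirected cycle
in $\Gamma$. A source of the cycle minimizes $\pi$ on the $2$-cell, so $v$ is the only source. The
two arcs therefore extend to directed paths with a common endpoint. In a finite acyclic graph with
this property, every component has a unique sink, by Newman's lemma~\cite{New42}.

\emph{Each component of $V^+$ meets at most one component of $\Gamma$.} By Lemma~\ref{lem:peaks},
there is a $\delta>0$ such that $K^-=\{\pi\le-\delta\}$ is non-empty and meets every edge that meets
$K$. For $x\in V^+$, the affine functions $\varphi$ that are positive at $x$ and negative on $K^-$
form a non-empty convex set. For each such $\varphi$, the vertices of the polytope $V$ at which
$\varphi>0$ induce a non-empty connected subgraph of its graph. The edges of this subgraph miss
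$K^-$, so they are arcs of $\Gamma$ or lie in the lid. Thus $\varphi$ selects a component of
$\Gamma$. The selection is locally constant in $\varphi$, so it depends only on $x$. It is also
locally constant in $x$, because the same $\varphi$ serves all nearby points. A node selects its own
component, and a vertex of the lid selects the component of $\infty$.

Together, the two statements put different sinks into different components of $V^+$. This proves the
claim, and with it equality in \eqref{eq:c1}. Finally, suppose $V$ misses $K$. Then
$t(V)=\comp(V)=1$, and by $(*)$, all incident edges of $V$ ascend at a node of $V$ with the smallest
value of $\pi$. Hence \eqref{eq:c2} is an equality as well.
\end{proof}

\section{Many Vertices}\label{sec:3}

In this section, we show that Theorem~\ref{thm:upper} is exact in three consecutive dimensions for
each value of $s$, and that it has the right order of magnitude for vertices in all higher ones.

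\begin{theorem}[Maximum Number of Vertices]\label{thm:vertices}
Let $s\in\{1,2\}$, $2s\le d\le2s+2$, and $n\ge d+1$. There are $n$ balls in $\R^d$, congruent if
$s=2$, whose intersection has exactly $U_i^{(s)}$ $i$-faces for every $i$. Moreover, there are
intersections of $n$ congruent balls with at least $(2-o(1))\Phi$ vertices for odd $d\ge5$, and at
least $(3-o(1))\Phi$ vertices for even $d\ge6$.
\end{theorem}

We define the balls in Section~\ref{sec:3.1}, locate vertices of their intersection in
Section~\ref{sec:3.2}, and count them in Section~\ref{sec:3.3}.

\subsection{Construction}\label{sec:3.1}

Write $d=2k+m$, with $k\ge1$ and $m\ge0$, and $\R^d=\R^{2k-1}\times\R^{m+1}$. The centers will be
close to points in the first factor. For $k\ge2$, we take these points from the spherical curve that
Seidel~\cite{Sei91} uses to inscribe cyclic polytopes.

\begin{lemma}[Alternating Points]\label{lem:alt}
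There are non-zero points $u_1,\dots,u_n\in\R^{2k-1}$, of unit length if $k\ge2$, with the following
property. For every set $J$ of $2k-1$ indices, some affine function vanishes at $u_j$ for all
$j\in J$ and has the sign $(-1)^{|\{j\in J\,:\,j>p\}|}$ at $u_p$ for all $p\notin J$. In particular,
any $2k$ of the points are affinely independent.
\end{lemma}

\begin{proof}
For $k=1$, take $u_p=p$. For $k\ge2$, let $D(t)=1+t^2+\dots+t^{4k-4}$ and $u_p=u(p)$, where
\[
  u(t)=\tfrac{2}{D(t)}\,(1,t,\dots,t^{2k-2})-(1,0,\dots,0).
\]
Then $\|u(t)\|^2=4/D(t)-4/D(t)+1=1$. Let $\varphi$ be a non-zero affine function that vanishes at the
$u_j$ with $j\in J$. The non-zero polynomial $D(t)\varphi(u(t))$ is a constant multiple of $D(t)$
plus a polynomial of degree at most $2k-2$, so its coefficients change sign at most $2k-1$ times. By
Descartes' rule, its positive roots are exactly the elements of $J$, and they are simple. Hence,
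$\varphi$ or $-\varphi$ has the required signs.
\end{proof}

The second ingredient is a \emph{cap system} on the unit sphere $\Sph^m\subseteq\R^{m+1}$. This is a
sequence of affine functions $\kappa_1,\dots,\kappa_n$ on $\R^{m+1}$. Its $p$-th \emph{cap} is
$\Sph^m\cap\{\kappa_p\ge0\}$, which may be empty. A point $y\in\Sph^m$ is a \emph{corner} if there is
a set $L$ of $m$ indices such that
\begin{itemize}
\item $\kappa_p(y)=0$ for $p\in L$, and $\kappa_p(y)<0$ for $p\notin L$;
\item the differentials of the $\kappa_p$, $p\in L$, are independent on the tangent space of
  $\Sph^m$ at $y$.
\end{itemize}
The \emph{label} of the corner is $\ell(y)=\min L$, with $\ell(y)=n+1$ if $m=0$.

We use two parameters: first a large $M$, and then a small $\ee>0$ that depends on $M$. Define
$H_p(y)=M^p\kappa_p(y)$ and write $H_p(y)=\ip{a_p}y+b_p$. The ball $B_p$ is given by
\begin{equation}\label{eq:centers}
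  c_p=\bigl(u_p+\ee b_p\bar u_p,\;-\ee a_p\bigr),\qquad r_p^2=1+\|u_p\|^2,
\end{equation}
in which $\bar u_p=u_p/\|u_p\|^2$. For $k\ge2$, all radii equal $\sqrt2$. For $\ee=0$, every sphere
contains $\{0\}\times\Sph^m$, and $\pi_p(0)=-1$. In particular, $K$ has non-empty interior for small
$\ee$.

To magnify the neighborhood of $\{0\}\times\Sph^m$, we associate the point
$x_\ee(A,y)=(\ee w,(1-\ee w_0)y)$ with an affine function $A(u)=\ip wu+w_0$ on $\R^{2k-1}$ and a
point $y\in\Sph^m$. The pairs $(A,y)$ form a manifold of dimension $2k+m=d$. Expanding the squares
gives
\begin{equation}\label{eq:limit}
  \frac{\pi_p(x_\ee(A,y))}{2\ee}
  =H_p(y)-A(u_p)+\frac\ee2\Bigl(\|w-b_p\bar u_p\|^2+\|a_p-w_0y\|^2\Bigr).
\end{equation}
In the limit, membership in $B_p$ thus becomes the inequality $A(u_p)\ge H_p(y)$.

\subsection{From Corners to Vertices}\label{sec:3.2}

Call a set of $2k$ indices \emph{paired} if it is a disjoint union of $k$ pairs of consecutive
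integers. There are $\binom{\ell-1-k}{k}$ paired subsets of $[\ell-1]$. They are the simplices of a
lexicographic triangulation of a cyclic polytope, and rapidly growing heights are the usual way to
produce such triangulations; see~\cite{DRS10}.

\begin{lemma}[Splitting a Corner]\label{lem:split}
Fix a cap system. For sufficiently large $M$ and then sufficiently small $\ee$, every corner $y^*$
and every paired set $I\subseteq[\ell(y^*)-1]$ give a vertex of $K$ at which exactly the indices in
$I\cup L$ are active. These vertices are distinct, and the projection of each to $\R^{m+1}$ is as
close to its corner as we wish.
\end{lemma}

\begin{proof}
Let $\tau=\max I$, and let $\lambda_q$, $q\in I$, be the barycentric coordinate functions of the
simplex spanned by the $u_q$. For $y\in\Sph^m$, the unique affine function with the values $H_q(y)$
at these points is $A_y=\sum_{q\in I}H_q(y)\lambda_q$. For $p\notin I$, consider the slack
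\[
  \Delta_p(y)=A_y(u_p)-H_p(y)=\sum\nolimits_{q\in I}\lambda_q(u_p)M^q\kappa_q(y)-M^p\kappa_p(y).
\]
As $M\to\infty$, we have the following limits, in the $C^1$-norm on $\Sph^m$:
\[
  M^{-p}\Delta_p\to-\kappa_p\quad\text{if }p>\tau,\qquad
  M^{-\tau}\Delta_p\to\lambda_\tau(u_p)\,\kappa_\tau\quad\text{if }p<\tau.
\]
In the second case, an odd number of the elements of $I\setminus\{\tau\}$ exceed $p$, because $I$ is
paired. Lemma~\ref{lem:alt} gives $\lambda_\tau(u_p)<0$, and $\tau<\ell(y^*)$ gives
$\kappa_\tau(y^*)<0$. So for every $p\notin I\cup L$, the limit is positive at $y^*$.

Call a solution of a square system of equations \emph{regular} if the Jacobian there is invertible.
Regular solutions persist under $C^1$-small perturbations. All elements of $L$ exceed $\tau$, and
$y^*$ is a regular solution of $\kappa_p=0$, $p\in L$. For large $M$, the system $\Delta_p=0$,
$p\in L$, therefore has a regular solution $y_M$, with $y_M\to y^*$, at which all other slacks are
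positive. (For $m=0$, we take $y_M=y^*$.) The equations indexed by $I$ determine $A$ from $y$ through
an invertible linear system. Hence, $(A_{y_M},y_M)$ is a regular solution of the $d$ equations
\[
  A(u_p)=H_p(y),\qquad p\in I\cup L,
\]
and it satisfies $A(u_p)>H_p(y)$ for all other $p$.

Now fix $M$. By \eqref{eq:limit}, for small $\ee$ there is a nearby regular solution of
$\pi_p(x_\ee(A,y))=0$, $p\in I\cup L$, at which all other $\pi_p$ are negative. Regularity implies
that the $d$ active normals are independent, so $x_\ee(A,y)$ is a vertex of $K$. It determines $I$
as its $2k$ smallest active indices, and it determines $y^*$ as the corner nearest to its projection.
There are finitely many pairs $(y^*,I)$, so one choice of $M$ and $\ee$ serves them all.
\end{proof}

\subsection{Counting the Vertices}\label{sec:3.3}

By Lemma~\ref{lem:split}, $f_0(K)\ge\sum_y\binom{\ell(y)-1-k}{k}$, where the sum is over the corners.
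We evaluate it for three cap systems.

For $m=0$, take all caps empty. Both points of $\Sph^0$ are corners, with label $n+1$, so
\begin{equation}\label{eq:m0}
  f_0(K)\ge2\tbinom{n-k}{k}.
\end{equation}
For $m=1$, take $n$ disjoint closed arcs of positive length. Every label in $[n]$ occurs twice, so
\begin{equation}\label{eq:m1}
  f_0(K)\ge2\sum\nolimits_{\ell=1}^n\tbinom{\ell-1-k}{k}=2\tbinom{n-k}{k+1}.
\end{equation}
For $m=2$, take a finite Apollonian packing. Begin with three mutually tangent caps, numbered $n$,
$n-1$, $n-2$. For $\ell=n-3,\dots,1$, place cap $\ell$ in a triangular gap, tangent to the three caps
around it. Then enlarge all caps slightly. Each tangency turns into two transversal crossings that
lie outside all other caps. Label $\ell$ thus occurs $2\min\{3,n-\ell\}$ times, and
\begin{equation}\label{eq:m2}
  f_0(K)\ge2\sum\nolimits_{j=1}^3\tbinom{n-k-j}{k+1}
  =6\tbinom{n-k-2}{k+1}+2\tbinom{n-k-3}{k-1}.
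\end{equation}

Now set $k=s$. Comparing \eqref{eq:m0}--\eqref{eq:m2} with \eqref{eq:Phi} and \eqref{eq:U0}, we find
that the lower bound equals $U_0^{(s)}$ in all six cases:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
 \text{radii}&d&m&\Phi&\text{lower bound}=U_0^{(s)}\\\hline
 \text{arbitrary}&2&0&2(n-2)&2(n-1)\\
 (s=1)&3&1&\binom{n-2}2+(n-3)&2\binom{n-1}2\\
 &4&2&2\binom{n-3}2&6\binom{n-3}2+2\\\hline
 \text{equal}&4&0&2\binom{n-3}2&2\binom{n-2}2\\
 (s=2)&5&1&\binom{n-3}3+\binom{n-4}2&2\binom{n-2}3\\
 &6&2&2\binom{n-4}3&6\binom{n-4}3+2(n-5)
\end{array}
\]
Lemma~\ref{lem:perturb} moves the balls into general position without losing vertices. By
Theorem~\ref{thm:upper}, their number is then exactly $U_0^{(s)}$, and Lemma~\ref{lem:equality} gives
$f_i=U_i^{(s)}$ for all $i$.

For the last assertion of Theorem~\ref{thm:vertices}, use \eqref{eq:m1} if $d\ge5$ is odd and
\eqref{eq:m2} if $d\ge6$ is even. In both cases, $k\ge2$ and $k+1=\lceil d/2\rceil$. It remains to
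note that $\Phi$ is asymptotic to $\binom n{k+1}$ for odd $d$ and to $2\binom n{k+1}$ for even $d$.

\section{Many Faces}\label{sec:4}

Only $\binom n2$ spheres can carry $(d-2)$-faces. To get $n^{\lceil d/2\rceil}$ such faces, we need
many of these spheres to meet $K$ in many components.

\begin{theorem}[Faces of All Dimensions]\label{thm:faces}
For every $d\ge5$, there are intersections of $n$ congruent balls in $\R^d$ with
$f_i=\Omega(n^{\lceil d/2\rceil})$ for all $0\le i\le d-2$.
\end{theorem}

We choose a suitable cap system in Section~\ref{sec:4.1}, and we separate and count the resulting
faces in Section~\ref{sec:4.2}.

\subsection{Construction}\label{sec:4.1}

We use the balls \eqref{eq:centers} with $k=2$ and $m=d-4\ge1$. Let $n$ be large, and set
$j=\lceil m/2\rceil=\lceil d/2\rceil-2$, $n_1=\lfloor n/2\rfloor$, and $N=\lfloor(n_1-2)/j\rfloor$.
Let $Q\subseteq\R^{m+1}$ be the product of $j$ regular $N$-gons, and of an additional segment if $m$
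is even, centered at the origin and scaled so that its vertices lie on $\Sph^m$. (For odd $m$, this
is, up to scale, the polar of the Lenz polytope in \cite[Section~2]{EdPa23}.) The polytope $Q$ is
simple. It has at most $n_1$ facets and at least $N^j$ vertices, and it meets $\Sph^m$ only in its
vertices. Choose pairwise disjoint open neighborhoods $O_z\subseteq\R^{m+1}$ of the vertices $z$.

For a small $\theta>0$, describe $(1+\theta)Q$ by inequalities $\kappa_p\le0$, one for each facet,
using indices $p>n_1$. Set $\kappa_p=-1$ for all other indices. If $\theta$ is small enough, then
\begin{equation}\label{eq:holes}
  \{y\in\Sph^m:\kappa_p(y)\le0\text{ for all }p>n_1\}\subseteq\bigcup\nolimits_zO_z .
\end{equation}
Each edge of $(1+\theta)Q$ has its endpoints outside $\Sph^m$ and its midpoint inside, so it crosses
the sphere transversally near both ends. Since $Q$ is simple, the crossings are corners. We fix
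$\theta$ and a corner $y_z\in O_z$ for every $z$.

\subsection{Counting the Components}\label{sec:4.2}

Let $I=\{\alpha-1,\alpha,\beta-1,\beta\}$ be a paired subset of $[n_1]$, with $\alpha<\beta-1$. We
show that the face of $K$ on the spheres $\alpha$ and $\beta$ exists only near the vertices of $Q$.

\begin{lemma}[Separation]\label{lem:sep}
For sufficiently large $M$ and then sufficiently small $\ee$, the projection of
$F_{\{\alpha,\beta\}}$ to $\R^{m+1}$ is contained in $\bigcup_zO_z$.
\end{lemma}

\begin{proof}
Fix $l>n_1$. The five points $u_p\in\R^3$ with $p\in I\cup\{l\}$ have an affine dependence,
$\sum\nu_pu_p=0$ and $\sum\nu_p=0$, in which no coefficient vanishes. Consecutive coefficients have
opposite signs, as we see by applying Lemma~\ref{lem:alt} to the other three indices. We may
therefore assume that $\nu_\alpha$ and $\nu_\beta$ are negative and the others are positive. Then
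$\nu_p\pi_p(x)\le0$ for all five indices and all $x\in F_{\{\alpha,\beta\}}$. For
$x=(x',x'')\in\R^3\times\R^{m+1}$, we get from \eqref{eq:centers} that
\[
  \pi_p(x)=\|x\|^2-1-2\ip{x'}{u_p}+2\ee\bigl(H_p(x'')-b_p\ip{x'}{u_p}\bigr)+O(\ee^2),
\]
and hence
\begin{equation}\label{eq:dep}
  \sum\nu_p\pi_p(x)=2\ee\sum\nu_p\bigl(H_p(x'')-b_p\ip{x'}{u_p}\bigr)+O(\ee^2).
\end{equation}

Fix $M$, let $\ee\to0$, and let $x=(x',x'')$ be a limit of points of the uniformly bounded sets
$F_{\{\alpha,\beta\}}$. The five terms on the left of \eqref{eq:dep} are non-positive and their sum
is $O(\ee)$, so each tends to zero. Thus $\|x\|^2-1=2\ip{x'}{u_p}$ for five points that affinely span
$\R^3$. This implies $x'=0$ and $x''\in\Sph^m$. Dividing \eqref{eq:dep} by $2\ee$ before passing to
the limit, we get $\sum\nu_pH_p(x'')\le0$. Since $H_p=-M^p$ for $p\in I$, and these indices are less
than $l$, it follows that $\kappa_l(x'')\le C/M$, with $C$ independent of $M$.

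This holds for all $l>n_1$. For large $M$, \eqref{eq:holes} and compactness give
$x''\in\bigcup_zO_z$. Since the union is open and $x$ was an arbitrary limit, the assertion holds for
all small $\ee$.
\end{proof}

Fix $0\le i\le d-2$. For every $I$ and $z$, Lemma~\ref{lem:split} gives a vertex of $K$ that projects
into $O_z$ and has exactly $d$ active indices, including $\alpha$ and $\beta$. Choose a set $\omega$
of $d-i$ of these indices that contains $\alpha$ and $\beta$. The component $G$ of $F_\omega$ through
the vertex is an $i$-face, and $\omega$ is the set of indices active on all of $G$. Given $G$, there
are thus at most $\binom d2$ possibilities for $\{\alpha,\beta\}$, and therefore for $I$. By
Lemma~\ref{lem:sep}, the connected set $G$ projects into $O_z$, so it determines $z$. Hence,
\[
  f_i(K)\ge\tbinom{n_1-2}{2}N^j\big/\tbinom d2=\Omega(n^{j+2})=\Omega(n^{\lceil d/2\rceil}),
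\]
which proves Theorem~\ref{thm:faces}.

The Main Theorem follows. Its upper bounds come from Theorem~\ref{thm:upper}, the exact values from
Theorem~\ref{thm:vertices}, and the lower bounds for $d\ge5$ from Theorem~\ref{thm:faces}. For $d=4$
and $i\le2$, we have $\mu_2>0$, so the exact value $U_i^{(2)}$ is $\Theta(n^2)$.

\section{Standard Ball Polyhedra}\label{sec:5}

We now show that a ball polyhedron can exceed McMullen's bound only if some $F_\omega$ fails to be a
topological ball. Following~\cite{BLNP07,Bez26}, we assume in this section that no ball is redundant,
and we call every non-empty $F_\omega$ a \emph{face}. For a standard ball polyhedron, this includes
all faces in the sense of Section~\ref{sec:1}.

\begin{theorem}[Standard Ball Polyhedra]\label{thm:standard}
Let $K$ be a standard ball polyhedron with $n$ facets in $\R^d$. For $0\le i\le d-1$, its number of
$i$-dimensional faces is at most the number of $(d-1-i)$-faces of the cyclic $d$-polytope with $n$
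vertices.
\end{theorem}

Like Bezdek's proof for basic ball polyhedra~\cite{Bez26}, ours ends by triangulating a dual sphere
and applying Stanley's theorem. The work lies in showing that this dual sphere exists, also in
degenerate position.

\begin{lemma}[Local Structure]\label{lem:local}
The faces of $K$ are the closed cells of a regular cell decomposition of $\partial K$. For every
$0$-dimensional face, the faces that contain it, together with $K$, form the face lattice of a
$(d-1)$-polytope.
\end{lemma}

\begin{proof}
A cell decomposition is also established in \cite[Section~6]{BLNP07}; the following argument gives
both statements. Let $x\in\partial K$, and let $\sigma$ be its set of active indices, so $F_\sigma$ is
the smallest face that contains $x$. For $\xi\ne0$ and $\eta=\xi/\|\xi\|^2$, we have
\[
  \pi_p(x+\xi)=\|\xi\|^2\bigl(1-2\ip\eta{c_p-x}\bigr),\qquad p\in\sigma.
\]
Inversion at $x$ thus turns the intersection of the active balls into the $d$-dimensional polyhedron
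$R=\{\eta:2\ip\eta{c_p-x}\ge1\text{ for }p\in\sigma\}$. As no ball is redundant, each inequality
defines a facet. For $\omega\subseteq\sigma$, let $R_\omega$ be the face of $R$ on which the
inequalities in $\omega$ are tight. A neighborhood of $x$ in $F_\omega$ corresponds to a neighborhood
of $\infty$ in $R_\omega\cup\{\infty\}$.

\emph{Case 1: $R$ is pointed.} Then $S_\sigma$ is finite, so $F_\sigma=\{x\}$. If $R_\omega$ is
bounded or empty, then $x$ is isolated in the connected set $F_\omega$, so $F_\omega=\{x\}$.
Otherwise, $F_\omega$ is, near $x$, a cone over a polytope, so it has the dimension of $R_\omega$ and
has $x$ on its boundary.

\emph{Case 2: $R=\Lambda\times R'$, where $\Lambda$ is a linear space of dimension $j\ge1$ and $R'$
is pointed.} Suppose $R'$ has a bounded edge, $E$. The face of $K$ that corresponds to
$\Lambda\times E$ is, near $x$, a cone over $\Sph^{j-1}\times E$. It has dimension $j+1$ and non-zero
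local homology in degree $j$ at $x$, which is impossible for a ball. So $R'$ has only one vertex. It
is a cone, and $R_\sigma$ is a translate of $\Lambda$. Hence, $x$ is an interior point of $F_\sigma$.
Every other $R_\omega$ is the product of $\Lambda$ and a pointed cone of positive dimension, so $x$
lies on the boundary of $F_\omega$.

In both cases, $x$ lies in the interior of exactly one face, namely $F_\sigma$. The interiors of the
faces therefore partition $\partial K$. If $x$ lies on the boundary of a face $F$, then so does all
of $F_\sigma$, because it is contained in $F$ and its interior misses that of $F$. The boundary of
$F$ is thus a union of faces of smaller dimension, which proves the first statement.

A $0$-dimensional face $\{x\}$ falls under Case~1. The faces that properly contain it correspond to
the unbounded proper faces of $R$. This correspondence preserves inclusion in both directions, because
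a face that contains an interior point of another face contains all of it. Finally, the unbounded
faces of the pointed polyhedron $R$ correspond to the non-empty faces of a bounded cross-section
beyond all its vertices, and this cross-section is a $(d-1)$-polytope.
\end{proof}

To prove Theorem~\ref{thm:standard}, order the faces by reverse inclusion. Every face contains a
$0$-dimensional face, so by Lemma~\ref{lem:local}, the elements below any given one form the poset of
non-empty faces of a polytope. The reversed poset is therefore the face poset of a regular cell
complex, $\mathcal D$, whose cells are combinatorial polytopes; see~\cite{Bjo84}. An $i$-dimensional
face of $K$ becomes a $(d-1-i)$-cell, so $\mathcal D$ has $n$ vertices. The two complexes have the
same barycentric subdivision, so $\mathcal D$ is a $(d-1)$-sphere. Two of its cells are disjoint or
meet in a cell, since a non-empty intersection of faces of $K$ is a face.

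Order the vertices of $\mathcal D$, and triangulate the cells by increasing dimension, joining the
first vertex of each cell to its triangulated faces that do not contain this vertex. This pulling
triangulation is a simplicial $(d-1)$-sphere with $n$ vertices. Every $j$-cell contains a $j$-simplex
that lies in no other $j$-cell. By Stanley's Upper Bound Theorem~\cite{Sta75}, a simplicial
$(d-1)$-sphere with $n$ vertices has at most as many $j$-faces as the cyclic $d$-polytope with $n$
vertices. Setting $j=d-1-i$ completes the proof.

\section{Discussion}\label{sec:6}

We have found the order of the maximum face numbers of ball polyhedra in every dimension, and their
exact values up to dimension six. For $d\ge7$, the constant remains open. The maximum number of
vertices is at most $(d-3+o(1))\Phi$, while our constructions give $(2-o(1))\Phi$ in odd dimensions
and $(3-o(1))\Phi$ in even ones.

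Lemma~\ref{lem:split} ties this gap to the union of caps of arbitrary sizes on $\Sph^{d-4}$. Our exact
results use disjoint arcs on $\Sph^1$ and circle packings on $\Sph^2$, which maximize the number of
corners for all the subfamilies $\{\ell,\dots,n\}$ at once. We know of no cap systems on higher
spheres that match Theorem~\ref{thm:upper}, and we do not know whether its bound is attained in
$\R^7$ for large $n$. Finally, \cite[Problem~4.1]{Bez26} has a second part, on the rigidity of
standard ball polyhedra with given dihedral angles, which this paper does not address.

\begin{thebibliography}{99}\small
\bibitem{Aur87} F.~Aurenhammer. Power diagrams: properties, algorithms and applications.
  \emph{SIAM J. Comput.} 16 (1987), 78--96.
\bibitem{BaEd17} U.~Bauer and H.~Edelsbrunner. The Morse theory of \v Cech and Delaunay complexes.
  \emph{Trans. Amer. Math. Soc.} 369 (2017), 3741--3762.
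\bibitem{Bez26} K.~Bezdek. On basic $r$-ball polyhedra. arXiv:2602.15347, 2026.
\bibitem{BLNP07} K.~Bezdek, Z.~L\'angi, M.~Nasz\'odi and P.~Papez. Ball-polyhedra.
  \emph{Discrete Comput. Geom.} 38 (2007), 201--230.
\bibitem{Bjo84} A.~Bj\"orner. Posets, regular CW complexes and Bruhat order.
  \emph{European J. Combin.} 5 (1984), 7--16.
\bibitem{BrDe99} H.~Br\"onnimann and O.~Devillers. The union of unit balls has quadratic complexity,
  even if they all contain the origin. arXiv:cs/9907025, 1999.
\bibitem{ClSh89} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational
  geometry, II. \emph{Discrete Comput. Geom.} 4 (1989), 387--421.
\bibitem{DRS10} J.~A.~De Loera, J.~Rambau and F.~Santos. \emph{Triangulations.} Springer, 2010.
\bibitem{EdPa23} H.~Edelsbrunner and J.~Pach. Maximum Betti numbers of \v Cech complexes.
  arXiv:2310.14801, 2023.
\bibitem{Erd60} P.~Erd\H os. On sets of distances of $n$ points in Euclidean space.
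  \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 5 (1960), 165--169.
\bibitem{KMP10} Y.~S.~Kupitz, H.~Martini and M.~A.~Perles. Ball polytopes and the V\'azsonyi problem.
  \emph{Acta Math. Hungar.} 126 (2010), 99--163.
\bibitem{McM70} P.~McMullen. The maximum numbers of faces of a convex polytope.
  \emph{Mathematika} 17 (1970), 179--184.
\bibitem{McWa71} P.~McMullen and D.~W.~Walkup. A generalized lower-bound conjecture for simplicial
  polytopes. \emph{Mathematika} 18 (1971), 264--273.
\bibitem{New42} M.~H.~A.~Newman. On theories with a combinatorial definition of ``equivalence''.
  \emph{Ann. of Math.} 43 (1942), 223--243.
\bibitem{Sei91} R.~Seidel. Exact upper bounds for the number of faces in $d$-dimensional Voronoi
  diagrams. In \emph{Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift},
  Amer. Math. Soc., 1991, 517--529.
\bibitem{Sta75} R.~P.~Stanley. The upper bound conjecture and Cohen--Macaulay rings.
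  \emph{Stud. Appl. Math.} 54 (1975), 135--142.
\bibitem{Sta80} R.~P.~Stanley. The number of faces of a simplicial convex polytope.
  \emph{Adv. Math.} 35 (1980), 236--238.
\bibitem{Zie95} G.~M.~Ziegler. \emph{Lectures on Polytopes.} Springer, 1995.
\end{thebibliography}

\end{document}
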